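\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb, mathrsfs}
\newcommand{\tpoint}[1]{\vspace{3mm}\par \noindent \refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par \noindent \refstepcounter{subsection}{\thesubsection.} {\em #1.} }
\newcommand{\rK}{{\rm K}}
\newcommand{\rH}{{\rm H}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\el}{{\rm el}}
\newcommand{\dih}{{\rm dih}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\pagestyle{plain}
\title{$2$-Nilpotent Real Section Conjecture in Every Dimension}
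\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth geometrically connected variety over $\R$ has a basis of Zariski open sets $U$ satisfying the $2$-nilpotent real section conjecture: $\pi_0(U(\R))$ is the set of abelian sections which lift to the $2$-nilpotent quotient of the fundamental group. For curves, where the conjecture was proved by Wickelgren under hypotheses on real points, we show that it holds if and only if no component of the normalization is the conic without real points. In both results it is enough to use \'etale covers whose groups embed in the dihedral group of order $8$. In dimension at least $2$ the conjecture can fail globally, even for aspherical projective surfaces and even if nilpotent quotients of every class are allowed.
\end{abstract}
\maketitle

{\parskip=8pt

\section{Introduction}

Grothendieck's section conjecture asks whether the rational points of a hyperbolic curve can be read off from the splittings of its fundamental exact sequence. Over $\R$ the answer is known, and one can go on to ask how small a part of the fundamental group is needed, and for which varieties.

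By a {\em variety} we mean a separated, geometrically connected scheme of finite type over $\R$, and by a {\em curve} a variety of pure dimension $1$. Put $G_{\R}=\Gal(\C/\R)$. A variety $X$ gives an exact sequence
\begin{equation}\label{hes} 1\to\pi\to\Pi\to G_{\R}\to 1,\end{equation}
in which $\pi$ and $\Pi$ are either the \'etale fundamental groups of $X_{\C}$ and $X$, or the topological fundamental group of $X(\C)$ and the orbifold fundamental group of $X(\C)/G_{\R}$. All our statements hold for both choices. A real point determines a section of \eqref{hes} up to conjugation by $\pi$, which depends only on its component in $X(\R)$. The real section conjecture, a theorem for hyperbolic curves \cite{Mochizuki, Pal1, BV}, says that this identifies $\pi_0(X(\R))$ with the conjugacy classes of sections.

Write $\pi=[\pi]_1\supset[\pi]_2\supset\cdots$ for the lower central series, with closures taken in the profinite case. Let $\sS^n(X)$ be the set of conjugacy classes of sections of
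\begin{equation}\label{hesn} 1\to\pi/[\pi]_n\to\Pi/[\pi]_n\to G_{\R}\to 1,\end{equation}
and let $\sS^{2\leftarrow n}(X)$ be the image of $\sS^n(X)$ in $\sS^2(X)$. We say that $X$ satisfies the {\em $2$-nilpotent real section conjecture} if the natural map
$$\kappa^{\ab}:\pi_0(X(\R))\to\sS^{2\leftarrow 3}(X)$$
is a bijection. Wickelgren \cite[Theorem 1.1]{Wickelgren} proved this for curves with a real (possibly tangential) base point such that every irreducible component of the normalization has a real point.

We also consider a version involving only finite groups. Let $\Pi^{\el}$ be the maximal elementary abelian $2$-quotient of $\Pi$. Let $\Pi^{\dih}$ be the quotient of $\Pi$ by the intersection of the kernels of all homomorphisms to the dihedral group $D_8$ of order $8$. It is a finite quotient of $\Pi/[\pi]_3$, of class at most $2$ and exponent dividing $4$. Let $\sS^{\el\leftarrow\dih}(X)$ be the set of sections of $\Pi^{\el}\to G_{\R}$ which lift to sections of $\Pi^{\dih}\to G_{\R}$. The {\em finite form} of the conjecture says that $\pi_0(X(\R))\to\sS^{\el\leftarrow\dih}(X)$ is a bijection.

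\tpoint{Theorem}\label{main}{\em Let $X$ be a smooth variety over $\R$ of any dimension, let $V\subset X$ be a non-empty affine open, and let $\Sigma\subset V$ be a finite set. There is a non-empty affine open $U$ with $\Sigma\subset U\subset V$ which satisfies the $2$-nilpotent real section conjecture and its finite form. In particular, such $U$ form a basis of the Zariski topology of $X$.}

For curves there is no need to shrink, and singularities are allowed. Let $Q$ be the conic $x^2+y^2+z^2=0$, and let $\mathscr{Q}(X)$ be the set of components of the normalization of a curve $X$ which are isomorphic to $Q$. Since $\pi_1(Q)=G_{\R}$, each of these determines a conjugacy class of sections of \eqref{hes}.

\tpoint{Theorem}\label{curves}{\em For every curve $X$ over $\R$, the natural maps
$$\pi_0(X(\R))\sqcup\mathscr{Q}(X)\to\sS^{2\leftarrow3}(X)\to\sS^{\el\leftarrow\dih}(X)$$
are bijections. Thus $X$ satisfies the $2$-nilpotent real section conjecture, or its finite form, if and only if $\mathscr{Q}(X)=\emptyset$.}

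No real base point is assumed, so both theorems detect whether real points exist. The group $D_8$ cannot be replaced by abelian groups: $\proj^1_{\R}-\{0,1,\infty\}$ has three real components, while its group $\Pi^{\ab}=(\Z/2)^3$ has four sections.

One might hope to improve Theorem \ref{main} to all sufficiently small open sets, or to all $\rK(\pi,1)$ varieties, perhaps at the price of a larger nilpotency class. Neither is possible.

\tpoint{Theorem}\label{negative}{\em
\begin{enumerate}
\item[(a)] In the situation of Theorem \ref{main}, suppose that $\dim X\geq2$ and $X(\R)\neq\emptyset$. There is an affine open $U$ with $\Sigma\subset U\subset V$ such that, for every $n\geq3$, the map $\pi_0(U(\R))\to\sS^{2\leftarrow n}(U)$ is neither injective nor surjective.
\item[(b)] There is a smooth projective surface $X$ over $\R$ such that $X(\C)$ is a $\rK(\pi,1)$, $X(\R)=\emptyset$, and \eqref{hesn} splits for every $n$.
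\end{enumerate}}

We do not treat singular varieties of dimension at least $2$, and we do not know whether the sets $U$ of Theorem \ref{main} can be chosen to be $\rK(\pi,1)$'s.

Here is an outline of the proofs. A section assigns a sign to each \'etale double cover. If it lifts to $\Pi^{\dih}$, then two covers with vanishing cup product cannot both be negative. We call such a system of signs {\em admissible}, and the problem becomes that of matching admissible systems with real components (Proposition \ref{reduction}). For curves this is done by constructing double covers with disjoint supports (\S\ref{curvesection}).

In higher dimension, removing a divisor can eliminate an unwanted system of signs or separate two components, but it also creates new systems and new components. The difficulty is to make this process stop. In \S\ref{surjsection} we express the non-existence of a real point with given signs as the existence of a section of a quadric bundle, and remove the zeros of the partial sums of the quadratic form. The section is moved so that each partial sum contributes at most one new double cover, and so that each new admissible extension of a realized system occurs at a real point. This gives surjectivity. In \S\ref{injsection} we cut the real locus by smooth hypersurfaces until each sign condition defines a connected set, add one small oval for each sign condition that is missing, and make the hypersurfaces algebraic. This gives injectivity while preserving surjectivity. Both steps use that the dimension is at least $2$. Theorem \ref{negative} is proved in \S\ref{negsection}.

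{\bf Relation to other work:} The closest result is \cite{Wickelgren}, which develops an obstruction due to Ellenberg. P\'al \cite{Pal2} proves an analogue for holomorphic involutions of curves. Among smooth curves, $Q$ is also the only exception to the full real section conjecture \cite{BV}. For smooth proper hyperbolic curves without real points, Luo and Watanabe \cite[Proposition 3.9]{LW} construct a finite quotient of $\Pi$ with no section, which anticipates that case of Theorem \ref{curves}. In higher dimension, Holzschuh \cite{Holzschuh} recovers $\pi_0(X(\R))$ from the \'etale homotopy type. The form of Theorem \ref{main} parallels the theorem of Schmidt and Stix \cite{SS} that smooth varieties over finitely generated fields of characteristic $0$ have a basis of anabelian open sets.

The idea of detecting orderings by involutions in a quotient of class $2$ and exponent $4$ is due to Min\'a\v{c} and Spira \cite{MS}, for fields. Admissible systems of signs are modeled on the signatures of semilocal rings \cite{KRW}. Those results concern the limit over all neighborhoods of $\Sigma$, and Theorem \ref{negative}(a) shows that the property in question need not stabilize along this limit. For hyperplane arrangements, a similar comparison between chambers and sign vectors consistent in rank $2$ is studied in \cite{DDP}. The separation of real components by cohomological invariants is the subject of \cite{BL}. Lemma \ref{separation} below is a transverse counterpart of the generalized Thom lemma \cite[\S9.1]{BCR}.

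\section{Dihedral obstruction}

We replace the lifting condition by a condition on cup products.

For a variety $X$, write $\rH^i(X)$ for \'etale cohomology with $\Z/2$ coefficients. It agrees with the $G_{\R}$-equivariant cohomology of $X(\C)$ \cite{Cox}. The topological groups $\pi$ and $\Pi$ are finitely generated, and the \'etale groups are their profinite completions \cite[XII Cor.~5.2]{SGA1}. For either choice, $\rH^1(X)=\Hom(\Pi,\Z/2)$ and $\rH^2(\Pi,\Z/2)$ injects into $\rH^2(X)$. Let $\omega\in\rH^1(X)$ be the class of $\Pi\to G_{\R}$.

We identify a section with the involution $s$ to which it sends complex conjugation. A {\em sign character} of $X$ is a homomorphism $\phi:\rH^1(X)\to\{\pm1\}$ with $\phi(\omega)=-1$. A section $s$ of \eqref{hes}, \eqref{hesn}, or $\Pi^{\dih}\to G_{\R}$ has the sign character $\phi_s(a)=(-1)^{a(s)}$, and sign characters are the same as sections of $\Pi^{\el}\to G_{\R}$. Write $\phi_p$ for the sign character of $p\in X(\R)$, and call such characters {\em realized}.

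Call $\phi$ {\em admissible} if
$$\phi(a)=\phi(b)=-1\quad\Longrightarrow\quad a\cup b\neq0\ \text{ in }\rH^2(X).$$
Let $\sA(X)$ be the set of admissible sign characters. A morphism $X'\to X$ induces a map $\sA(X')\to\sA(X)$, which we call restriction.

\tpoint{Proposition}\label{reduction}{\em Taking sign characters gives maps
$$\sS^{2\leftarrow3}(X)\to\sS^{\el\leftarrow\dih}(X)\subset\sA(X).$$
If $\rH_1(X(\C),\Z)$ has no $2$-torsion, then elements of $\sS^2(X)$ are determined by their sign characters. If in addition $\pi_0(X(\R))\to\sA(X)$ is bijective, then $X$ satisfies the $2$-nilpotent real section conjecture and its finite form.}

\begin{proof}
The first map exists because $\Pi^{\dih}$ is a quotient of $\Pi/[\pi]_3$. The group $D_8$ is the central extension of $(\Z/2)^2$ classified by the cup product of the two coordinates, and both preimages of $(1,1)$ have order $4$. If $a\cup b=0$, then $(a,b):\Pi\to(\Z/2)^2$ lifts to $D_8$. So no involution $s\in\Pi^{\dih}$ has $a(s)=b(s)=1$. This gives the inclusion.

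Suppose that $L=\pi/[\pi]_2$ has no $2$-torsion, and let $\tau$ denote complex conjugation on $L$. Let $s$ and $xs$, with $x\in L$, be sections of \eqref{hesn} for $n=2$. Then $(1+\tau)x=0$. Since $\Pi/[\pi]_2=L\rtimes\langle s\rangle$, the two sections have the same sign character exactly when $x=(1-\tau)y+2z$ for some $y,z\in L$. In that case $2(1+\tau)z=0$, so $\tau z=-z$ and $x=(1-\tau)(y+z)$. Hence the sections are conjugate. The last assertion follows from the first two.
\end{proof}

\section{Curves}\label{curvesection}

We compute $\sA(X)$ for a curve $X$. A component $X_i\in\mathscr{Q}(X)$ gives a section of \eqref{hes}, and hence an admissible character $\phi_i$.

\tpoint{Proposition}\label{Acurve}{\em The map $\pi_0(X(\R))\sqcup\mathscr{Q}(X)\to\sA(X)$ is a bijection.}

The space $Y=X(\C)$ is obtained from a disjoint union of Riemann surfaces by identifying finitely many points. It is therefore homotopy equivalent to a wedge of circles and closed orientable surfaces, and $\rH_1(Y,\Z)$ is free. So Theorem \ref{curves} follows from Propositions \ref{reduction} and \ref{Acurve}.

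\begin{proof}
Let $X_i$ be the components of the normalization of $X_{\rm red}$, and put $\bar Y=Y/G_{\R}$ and $\bar Y_i=X_i(\C)/G_{\R}$. Say that a class is {\em supported} on a closed invariant subset of $Y$ if it vanishes on the complement. Classes with disjoint supports have zero cup product.

For each component $C$ of $X(\R)$ we construct $a_C\in\rH^1(X)$, supported on $C$ and negative at the points of $C$. The preimage of $C$ in $\bigsqcup X_i(\C)$ consists of components of the $X_i(\R)$ and finitely many pairs of conjugate non-real points. A component of $X_i(\R)$ is an orientable curve in an oriented surface, so it has two sides, and conjugation exchanges them. Take small disjoint invariant tubular neighborhoods of these curves and pairs of points, containing no other preimage of a singular point. Their image is an open neighborhood $O$ of $C$ such that $O-C$ is the disjoint union of two open sets exchanged by conjugation. Thus $\omega$ vanishes on $O-C$. By Mayer--Vietoris, there is a class $a_C$ equal to $\omega$ on $O$ and to $0$ on $Y-C$.

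Let $N\subset\rH^1(X)$ be the subgroup of classes positive at all real points. Then $N$ and the $a_C$ span $\rH^1(X)$. An equivariant double cover of $Y$ descends to $\bar Y$ exactly when conjugation acts trivially on its fibers over $X(\R)$. So $N$ is the image of $\rH^1(\bar Y,\Z/2)$.

Let $\phi$ be admissible, and suppose first that $\phi$ is trivial on $N$. Since $\phi(\omega)=-1$, we have $\phi(a_C)=-1$ for some $C$. As $a_C\cup a_{C'}=0$ for $C'\neq C$, this $C$ is unique. Hence $\phi=\phi_p$ for $p\in C$.

Now suppose that $\phi$ induces a non-trivial character $\psi$ of $\rH^1(\bar Y,\Z/2)$. Any two classes on which $\psi$ is $-1$ have non-zero cup product. The space $\bar Y$ is obtained from $\bigsqcup\bar Y_i$ by identifying finitely many points, and each $\bar Y_i$ is a surface, possibly with boundary. So $\bar Y$ is homotopy equivalent to a wedge of circles and of those $\bar Y_i$ which are closed surfaces. Cup products between different wedge summands vanish, so $\psi$ is non-trivial on exactly one summand. That summand is not a circle, since classes on a circle have square zero. It is therefore a closed surface $\bar Y_i$.

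Let $a,k\in\rH^1(\bar Y_i,\Z/2)$ satisfy $\psi(a)=-1$ and $\psi(k)=1$. Then $a\cup a$ and $a\cup(a+k)$ are both the non-zero element of $\rH^2(\bar Y_i,\Z/2)$, so $a\cup k=0$. Such classes $a$ span $\rH^1(\bar Y_i,\Z/2)$, whence $k=0$ by Poincar\'e duality. Thus $\rH^1(\bar Y_i,\Z/2)$ has dimension $1$, and $\bar Y_i$ is a real projective plane. This means that $X_i$ is proper of genus $0$, geometrically connected, and without real points, that is, $X_i\cong Q$. Moreover $\phi$ agrees with $\phi_i$ on $N$.

For any $X_i\in\mathscr{Q}(X)$, choose a one-sided simple closed curve in $\bar Y_i$ avoiding the singular points of $X$. Its Thom class gives $n_i\in N$ with $\phi_i(n_i)=-1$, supported away from $X(\R)$ and from the other components. Since $n_i\cup a_C=0$, an admissible character which is negative on $n_i$ is positive on every $a_C$. This applies to both $\phi$ and $\phi_i$ above, so $\phi=\phi_i$. We have proved surjectivity. Evaluating on the classes $a_C$ and $n_i$ proves injectivity.
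\end{proof}

\section{Realizing admissible characters}\label{surjsection}

In this section and the next, $X$ is a smooth variety of dimension $d\geq2$ with function field $K$, and $\Sigma$ is a non-empty finite set of closed points. Open subsets are non-empty. Call an open $U\subset X$ {\em small} if $\Pic U$ and $\Pic U_{\C}$ are $2$-divisible. Restriction of line bundles to an open subset is surjective, so open subsets of small sets are small.

\tpoint{Proposition}\label{surjective}{\em Every affine open containing $\Sigma$ contains a small affine open $U\supset\Sigma$ all of whose admissible characters are realized.}

By Kummer theory, $\rH^1(U)$ is the subgroup of $K^*/K^{*2}$ of classes having even order along every prime divisor of $U$, and $\omega$ is the class of $-1$. We write $\phi(c)$ for the value of $\phi$ on the class of $c\in K^*$. Each class is represented by a line bundle $L$ on $U$ with a non-degenerate quadratic form $q$. The class is that of $q(l)$ for any non-zero rational section $l$, and its sign at a real point is the sign of $q$ on the fiber.

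\tpoint{Lemma}\label{small}{\em
\begin{enumerate}
\item[(a)] Every affine open containing $\Sigma$ contains a small affine open containing $\Sigma$.
\item[(b)] If $U$ is small, then $\rH_1(U(\C),\Z)$ has no $2$-torsion.
\item[(c)] Let $U$ be small and $\phi\in\sA(U)$. Suppose that $a,b,a+b\in K^*$ have classes in $\rH^1(U)$ and that $\phi(a)=\phi(b)$. Then $\phi(a+b)=\phi(a)$.
\item[(d)] Let $U$ be any open set. Suppose that $c_1,\dots,c_n\in K^*$ have divisors $P_j+2E_j$ on $U$, with each $P_j$ prime or zero. Then $\rH^1(U-\bigcup P_j)$ is spanned by $\rH^1(U)$ and the $c_j$.
\end{enumerate}}

\begin{proof}
(a) For an affine open $V\supset\Sigma$, the groups $\Pic(V)/2$ and $\Pic(V_{\C})/2$ are finite, since they inject into $\rH^2$. The semilocal ring of $V$ at $\Sigma$ and its complexification have trivial Picard group. So representatives of these finitely many classes become trivial on a smaller affine neighborhood of $\Sigma$, and that neighborhood is small.

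(b) A class in $\rH^1(U_{\C},\mu_{2^k})$ is a line bundle $L$ with a trivialization of $L^{\otimes2^k}$. A square root of $L$ lifts it to $\rH^1(U_{\C},\mu_{2^{k+1}})$. So every homomorphism $\rH_1(U(\C),\Z)\to\Z/2^k$ lifts to $\Z/2^{k+1}$, and this finitely generated group has no summand $\Z/2^k$.

(c) Since $\Pic(U)/2=0$, the group $\rH^2(U)$ injects into $\Br U$, which injects into $\Br K$ because $U$ is regular. The elements $a/(a+b)$ and $b/(a+b)$ have sum $1$, so their cup product vanishes in $\Br K$, hence in $\rH^2(U)$. They have the same sign under $\phi$, and admissibility forces this sign to be $+1$.

(d) Multiplying a class in $\rH^1(U-\bigcup P_j)$ by some of the $c_j$ makes its order along every $P_j$ even.
\end{proof}

The following lemma is the main step.

\tpoint{Lemma}\label{kill}{\em Let $U\supset\Sigma$ be a small affine open and $H\subset\rH^1(U)$ a subgroup containing $\omega$. Let $\epsilon:H\to\{\pm1\}$ be a homomorphism with $\epsilon(\omega)=-1$ which is not the restriction of a realized character. There is an affine open $U'$ with $\Sigma\subset U'\subset U$ such that
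\begin{enumerate}
\item[(a)] no admissible character of $U'$ restricts to $\epsilon$;
\item[(b)] an admissible character of $U'$ is realized whenever its restriction to $\rH^1(U)$ is realized.
\end{enumerate}}

\begin{proof}
{\em Step 1: a quadric bundle with a section.} At each point of $U(\R)$, some element of $\Ker\epsilon$ is negative. For $a\in\Ker\epsilon$ choose a representing pair $(L_a,q_a)$ and global sections $l_{a,1},\dots,l_{a,r}$ generating $L_a$, and put $f_a=\sum_jq_a(l_{a,j})\in\cO(U)$. At a real point, $f_a$ is non-zero and has the sign of $a$. So no real point satisfies $f_a\geq0$ for all $a$. By the Positivstellensatz \cite[Theorem 4.4.2]{BCR}, $-1$ is then a sum of terms of the form $h^2\prod_{a\in J}f_a$, with $h\in\cO(U)$ and $J\subset\Ker\epsilon$. Each such term is a sum of values of the quadratic form on $\bigotimes_{a\in J}L_a$, whose class lies in $\Ker\epsilon$.

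We therefore have an orthogonal sum of quadratic line bundles
$$(E,q)=(L_1,q_1)\perp\dots\perp(L_n,q_n),\qquad(L_1,q_1)=(\cO_U,x^2),$$
with classes $m_1,\dots,m_n\in\Ker\epsilon$, and a section $e=(1,e_2,\dots,e_n)$ with $q(e)=0$. By adding trivial summands, in which $e$ has coordinate $0$, we may assume that $n\geq5$.

Let $b(x,y)=q(x+y)-q(x)-q(y)$ and $e'=\frac14(1,-e_2,\dots,-e_n)$. Then $q(e')=0$ and $b(e,e')=1$. Let $W\subset E$ be the orthogonal complement of $e$ and $e'$. The map
$$w\mapsto x(w)=e'+w-q(w)e$$
is an isomorphism from the total space of the vector bundle $W$ onto $\{q(x)=0,\ b(e,x)=1\}$. This identifies $W$ with the open part $b(e,x)\neq0$ of the projective quadric bundle $q=0$.

{\em Step 2: the partial sums.} For $1\leq k\leq n-1$, consider the function
$$c_k=q_1(x_1)+\dots+q_k(x_k)$$
on $W$, where $x=x(w)$. It does not vanish identically on any geometric fiber, because the quadric in that fiber is irreducible and $c_k$ is a quadratic form of rank $k$ with $0<k<n$.

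We claim that for $2\leq k\leq n-2$, the zero scheme $Z_k\subset W$ of $c_k$ is integral or empty. It is a Cartier divisor in a smooth variety, and all its components dominate $U$ by what was just said. So it suffices to treat its generic fiber over $U$. This fiber is open in the projective $K$-scheme whose affine cone is
$$\Big\{\sum_{j\leq k}q_j(x_j)=0\Big\}\times\Big\{\sum_{j>k}q_j(x_j)=0\Big\}.$$
A factor of rank at least $3$ is geometrically integral, and there is such a factor because $n\geq5$. A factor of rank $2$, with classes $m$ and $m'$, is integral over $K$: we have $\epsilon(\omega+m+m')=-1$, so the negative of its discriminant is not a square. Hence the product is integral, which proves the claim.

{\em Step 3: interpolation.} Call $(\phi,\gamma_1,\dots,\gamma_{n-1})$ a {\em pattern} if $\phi$ is a realized character of $U$ and the $\gamma_k\in\{\pm1\}$ satisfy
\begin{equation}\label{pattern}
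\begin{gathered}
\gamma_1=\phi(m_1),\qquad\gamma_{n-1}=-\phi(m_n),\\
\gamma_{k-1}=\phi(m_k)\ \Longrightarrow\ \gamma_k=\gamma_{k-1}\qquad(2\leq k\leq n-1).
\end{gathered}
\end{equation}
There are finitely many patterns. A realized character is realized on a non-empty open subset of the manifold $U(\R)$. So we may assign to each pattern a point $p$ with $\phi_p=\phi$, using different points for different patterns.

There is a real vector $x\in E_p$ with $q(x)=0$ whose $k$th partial sum has sign $\gamma_k$ for all $k<n$. Indeed, start with $x_1=1$. If $\gamma_k=\gamma_{k-1}$, take $x_k=0$. Otherwise $q_k$ has sign $\gamma_k$ at $p$ by \eqref{pattern}, and we take $x_k$ large. Finally, $q_n$ has sign $-\gamma_{n-1}$ at $p$, so we can solve $q(x)=0$ for $x_n$. Changing the sign of $x_1$ if necessary, we have $b(e,x)\neq0$. After scaling, $x=x(w_p)$ for some $w_p\in W_p$.

Since $U$ is affine, some section $w_0$ of $W$ takes the value $w_p$ at each chosen $p$. Choose a finite-dimensional space $\mathcal{W}\subset\Gamma(U,W)$ containing $w_0$, a set of generators of $W$, and the products of these generators with the coordinate functions of an affine embedding of $U$. Then $\mathcal{W}_{\C}$ surjects onto $W_u\oplus W_{u'}$ for all distinct $u,u'\in U(\C)$. By Step 2 and Lemma \ref{bertini}, the following hold for $w$ in a dense Zariski open subset of $\mathcal{W}$:
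\begin{itemize}
\item the functions $c_k(w)\in\cO(U)$, $1\leq k\leq n-1$, vanish at no point of $\Sigma$;
\item for $2\leq k\leq n-2$, the divisor $P_k$ of $c_k(w)$ is prime or zero.
\end{itemize}
Fix such a real $w$, so close to $w_0$ that $c_k(w)$ has sign $\gamma_k$ at the point assigned to each pattern, for all $k$. We now write $c_k$ for $c_k(w)$ and $x$ for $x(w)$.

{\em Step 4: conclusion.} Let $U'=U-(P_2\cup\dots\cup P_{n-2})$. It is affine, contains $\Sigma$ and the chosen points, and is small. The functions $c_1=q_1(x_1)$ and $c_{n-1}=-q_n(x_n)$ have classes $m_1$ and $\omega+m_n$. By Lemma \ref{small}(d), $\rH^1(U')$ is spanned by $\rH^1(U)$ and the $c_k$.

Let $\phi'\in\sA(U')$, let $\phi$ be its restriction to $\rH^1(U)$, and put $\gamma_k=\phi'(c_k)$. We have $c_k=c_{k-1}+q_k(x_k)$, where the last term is zero or has class $m_k$. So Lemma \ref{small}(c) shows that \eqref{pattern} holds.

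If $\phi$ restricted to $\epsilon$, then all the $\phi(m_k)$ would be $+1$. Induction on $k$ would give $\gamma_{n-1}=+1$, contradicting \eqref{pattern}. This proves (a). If $\phi$ is realized, then $(\phi,\gamma_1,\dots,\gamma_{n-1})$ is a pattern. For its point $p$, the characters $\phi_p$ and $\phi'$ agree on generators of $\rH^1(U')$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{surjective}]
Start with a small affine open $U_0\supset\Sigma$, and put $H=\rH^1(U_0)$. Let $\epsilon_1,\dots,\epsilon_r$ be the sign characters of $U_0$ which are not realized. Apply Lemma \ref{kill} to $\epsilon_1,\dots,\epsilon_r$ in turn, always with this $H$, to obtain $U_0\supset U_1\supset\dots\supset U_r$. Let $\phi\in\sA(U_r)$. By (a), its restriction to $H$ is none of the $\epsilon_i$, so it is realized. By (b), its restrictions to $\rH^1(U_1),\rH^1(U_2),\dots,\rH^1(U_r)$ are then realized, one after another.
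\end{proof}

\section{Separating components}\label{injsection}

We now obtain injectivity without losing surjectivity.

\tpoint{Proposition}\label{bijective}{\em Let $V\supset\Sigma$ be an affine open all of whose admissible characters are realized. There is an affine open $U$ with $\Sigma\subset U\subset V$ such that $\pi_0(U(\R))\to\sA(U)$ is bijective.}

\epoint{Transverse families}\label{families} Let $V\supset\Sigma$ be any affine open with a real point. By resolution of singularities \cite{Hironaka}, $V$ is the complement of a strict normal crossings divisor $D_1+\dots+D_m$ in a smooth projective variety $\bar X$. Put $D_0=0$, and let $M=\bar X(\R)$, a compact manifold of dimension $d$. For $0\leq i\leq m$, let $\Lambda_i$ be the real line bundle on $M$ defined by $\cO(D_i)$, and let $s_i$ be its canonical section. Thus $s_0=1$.

A {\em family} is a list $(s_1,\dots,s_m,t_1,\dots,t_n)$ in which each $t_j$ is a smooth section of some $\Lambda_{i(j)}$. It is {\em transverse} if, at every point of $M$, the members which vanish have linearly independent differentials. The family $(s_1,\dots,s_m)$ is transverse. A family defines smooth functions $g_j=t_j/s_{i(j)}$ on $V(\R)$, and open sets
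$$R(\eta)=\{p\in V(\R):\sgn g_j(p)=\eta_j\text{ for all }j\},\qquad\eta\in\{\pm1\}^n.$$

\tpoint{Lemma}\label{separation}{\em There is a transverse family for which every $R(\eta)$ is connected or empty.}

\begin{proof}
In this proof the empty set counts as connected. Choose metrics on the $\Lambda_i$. Let $\tilde M$ be the compact manifold of tuples $(p,v_1,\dots,v_m)$, with $p\in M$ and $v_i$ a unit vector in the fiber of $\Lambda_i$ at $p$. The group $\Gamma=\{\pm1\}^m$ acts freely on $\tilde M$ with quotient $M$. Sections of $\Lambda_i$ are the functions on $\tilde M$ which each $\gamma\in\Gamma$ multiplies by $\gamma_i$, where $\gamma_0=1$.

Regard all the members of a transverse family as functions $u_1,\dots,u_r$ on $\tilde M$. For $\sigma\in\{-,0,+\}^r$ define the {\em cell} $Y_\sigma$ by $\sgn u_j=\sigma_j$ for all $j$. By transversality, its closure $\bar Y_\sigma$ is obtained by relaxing the strict inequalities, and is a compact manifold with corners whose interior is $Y_\sigma$. Hence $Y_\sigma$ has finitely many components, and $\pi_0(Y_\sigma\cap O)=\pi_0(\bar Y_\sigma\cap O)$ for every open $O\subset\tilde M$. Also
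$$\bar Y_\sigma\cap\bar Y_\tau=\bar Y_{\sigma\wedge\tau},$$
where $(\sigma\wedge\tau)_j$ is $\sigma_j$ if $\sigma_j=\tau_j$, and is $0$ otherwise.

The locus $s_1,\dots,s_m>0$ in $\tilde M$ maps homeomorphically onto $V(\R)$, and each $R(\eta)$ is the image of a cell in this locus. So it suffices to make all cells connected.

Using Sard's theorem, start with a transverse family containing $2d$ further sections of each of $\Lambda_1,\dots,\Lambda_m$. For this family, and for any family containing it, each $\gamma\neq1$ negates at least $2d+1$ members. Define the {\em excess} of a family to be
$$\sum_\sigma\max\big(0,|\pi_0(Y_\sigma)|-1\big).$$
We show that a positive excess can be decreased by adding one $\Gamma$-invariant function, preserving transversality. The lemma then follows by induction.

Choose a disconnected cell $Y_\sigma$ of minimal dimension and a component $A_0$ of $\bar Y_\sigma$. Put $A=\Gamma A_0$. The set $A$ meets every cell in a union of components of that cell.

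{\em Step 1: $\bar Y_\tau\cap A$ is connected for every $\tau$.} Suppose that $\bar Y_\tau$ contains points $p\in\gamma\bar Y_\sigma$ and $p'\in\gamma'\bar Y_\sigma$ with $\gamma\neq\gamma'$. At most $d$ members vanish at any point. So some member $u_j$ negated by $\gamma^{-1}\gamma'$ is non-zero at both $p$ and $p'$. Its signs at these points agree because both lie in $\bar Y_\tau$, and are opposite because they lie in $\gamma\bar Y_\sigma$ and $\gamma'\bar Y_\sigma$. This is impossible.

Thus $\bar Y_\tau$ meets at most one translate of $\bar Y_\sigma$. In particular, these translates are pairwise disjoint. After translating $\bar Y_\tau$, we may assume that $\bar Y_\tau\cap A=\bar Y_\tau\cap A_0$. This set is open and closed in $\bar Y_{\sigma\wedge\tau}$. If $\sigma\wedge\tau=\sigma$, it equals $A_0$. Otherwise $\bar Y_{\sigma\wedge\tau}$ has smaller dimension than $\bar Y_\sigma$, and is connected by minimality.

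{\em Step 2: the new function.} Let $\beta(x)=e^{-1/x}$ for $x>0$ and $\beta(x)=0$ for $x\leq0$. The smooth function
$$\rho_0=\sum_{\sigma_j\neq+}\beta(u_j)+\sum_{\sigma_j\neq-}\beta(-u_j)$$
vanishes exactly on $\bar Y_\sigma$. Choose a smooth $\Gamma$-invariant function $\rho\geq0$ which equals $\rho_0$ near $A_0$ and vanishes exactly on $A$.

There is a $\Gamma$-invariant vector field $\xi$ on $\tilde M$ such that, for each $j$, $\xi u_j=u_j$ near $\{u_j=0\}$. To construct it, note that the members vanishing at a given point are part of a system of coordinates on a chart where the other members do not vanish. Take $\sum u_j\,\partial/\partial u_j$ in these coordinates, glue by a partition of unity, and average over $\Gamma$. The flow of $\xi$ preserves each component of each cell, and so preserves $A$.

Take $\delta>0$ small. Then $\{\rho\leq\delta\}$ lies in the $\Gamma$-orbit of a neighborhood of $A_0$ on which $\rho=\rho_0$. At a point of that neighborhood with $\rho\leq\delta$, each non-zero term $\beta(\pm u_j)$ has $|u_j|$ small, so $\xi u_j=u_j$ and the term has positive derivative along $\xi$. The other terms have derivative zero. Hence
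$$\xi\rho>0\quad\text{on}\quad\{0<\rho\leq\delta\}.$$
Add $f=\delta-\rho$ to the family. The family remains transverse, because at a zero of $f$ we have $\xi f\neq0$, while $\xi u_j=0$ for every $u_j$ vanishing there.

{\em Step 3: the new cells.} By compactness, a point with $0<\rho\leq\delta$ crosses the level $\rho=\delta$ exactly once under the flow, and $\rho$ tends to $0$ along its backward orbit. The set $\{\rho>\delta\}$ is preserved by the forward flow. Let $Y$ be an old cell.

Every compact subset of $Y-A$ flows forward into $\{\rho>\delta\}$. So $\pi_0(Y\cap\{f<0\})=\pi_0(Y-A)$.

The space $\bar Y\cap\{\rho<\delta\}$ is locally path connected. By Step 1, $\bar Y\cap A$ is empty or lies in a single path component, which is open in $\bar Y$. So for some $\delta'>0$, the set $\bar Y\cap\{\rho<\delta'\}$ is empty or lies in that component. Every point of $\bar Y\cap\{\rho<\delta\}$ flows backward into this set. Hence $\bar Y\cap\{f>0\}$ is connected, and so is $Y\cap\{f>0\}$.

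If $Y\cap A=\emptyset$, the flow identifies $Y\cap\{f>0\}$ with $(Y\cap\{f=0\})\times(-\infty,0)$, so $Y\cap\{f=0\}$ is connected. If $Y\cap A\neq\emptyset$, then $Y\cap A$ is open and closed in the connected set $Y\cap\{f>0\}$, so the two are equal. In that case $Y\cap\{f=0\}$ is empty, since a point of it would flow backward into $(Y-A)\cap\{f>0\}$.

The new excess is therefore $\sum_\tau\max(0,|\pi_0(Y_\tau-A)|-1)$. No term has increased, and the term $\tau=\sigma$ has decreased by one.
\end{proof}

\tpoint{Lemma}\label{algebraic}{\em For every transverse family there are $g'_1,\dots,g'_n\in K^*$, regular at all points of $V(\R)$, with the following properties.
\begin{enumerate}
\item[(a)] The divisor of $g_j'$ on $V$ is $P_j+2E_j$, where $P_j$ is a smooth geometrically irreducible divisor disjoint from $\Sigma$, and $E_j$ has no real points.
\item[(b)] There is a homeomorphism $\theta$ of $V(\R)$, preserving each component, such that $\sgn g_j'(\theta p)=\sgn g_j(p)$ for all $j$ and $p$.
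\end{enumerate}
The $P_j$ are cut out by members of very ample linear systems on $\bar X$, which may be chosen successively in any prescribed dense Zariski open subsets of these systems.}

\begin{proof}
Embed $\bar X$ in a real projective space, and let $h$ be the sum of the squares of the homogeneous coordinates. The affine variety $\bar X_h=\bar X-\{h=0\}$ has real locus $M$. Finitely many sections generate $\cO(D_{i(j)})$ over $\bar X_h$, and $t_j$ is a combination of them with smooth coefficients. By the Weierstrass theorem, the coefficients can be $C^1$-approximated on $M$ by regular functions on $\bar X_h$. So $t_j$ is $C^1$-approximated by sections
$$t'_j=T_j/h^{2k},\qquad T_j\in\rH^0\big(\bar X,\cO(D_{i(j)})\otimes\cO(4k)\big),$$
where $k$ may be taken so large that this line bundle is very ample. A further small perturbation puts $T_j$ in any given dense Zariski open set. Since $d\geq2$, Bertini's theorem then gives (a) for $g'_j=t'_j/s_{i(j)}$, with $P_j=V\cap\{T_j=0\}$.

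If the approximations are close enough, the families with members $s_i$ and $(1-\lambda)t_j+\lambda t'_j$ are transverse for all $\lambda\in[0,1]$. Near each point of $M\times[0,1]$, the vanishing members together with $\lambda$ are part of a coordinate system. A partition of unity therefore gives a vector field lifting $\partial/\partial\lambda$ and tangent to the zero sets of all members. Its flow gives $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bijective}]
If $V(\R)=\emptyset$, then $\sA(V)=\emptyset$ and we take $U=V$. Otherwise take a family as in Lemma \ref{separation}. For $\phi\in\sA(V)$ and $\eta\in\{\pm1\}^n$, put
$$R(\phi,\eta)=\{p\in R(\eta):\phi_p=\phi\}.$$
This set is open and closed in $R(\eta)$, so it is connected or empty. Since $\phi$ is realized on a non-empty open set, $R(\phi,\eta)\neq\emptyset$ for at least one $\eta$.

We modify the family so that all the $R(\phi,\eta)$ are connected and non-empty. If one of them is empty, there are $\phi$, $\eta$, $\eta'$ such that $R(\phi,\eta)\neq\emptyset=R(\phi,\eta')$, with $\eta$ and $\eta'$ differing in a single coordinate $j$. Choose a closed coordinate ball in $R(\phi,\eta)$. Change $t_j$ in its interior, so that it vanishes transversally on a smaller concentric sphere, has the opposite sign inside that sphere, and keeps its sign outside. The family is still transverse. The set $R(\phi,\eta')$ has become an open ball. The set $R(\phi,\eta)$ has lost a closed ball, and is still connected and non-empty because $d\geq2$. The other sets are unchanged. Finitely many such modifications suffice.

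Apply Lemma \ref{algebraic} to the resulting family and put $U=V-\bigcup P_j$. This set is affine and contains $\Sigma$. The components of $U(\R)$ are the sets $\theta(R(\phi,\eta))$. So the composite
$$\pi_0(U(\R))\to\sA(U)\to\sA(V)\times\{\pm1\}^n$$
is bijective, where the second map records the restriction to $\rH^1(V)$ and the values on the $g'_j$. The second map is injective by Lemma \ref{small}(d). Hence both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dimension $0$ is trivial, and in dimension $1$ we may take $U=V$ by Theorem \ref{curves}. Let $d\geq2$. Replacing the points of $\Sigma$ by closed specializations in $V$, and adding a point if necessary, we may assume that $\Sigma$ is as in \S\ref{surjsection}. Propositions \ref{surjective} and \ref{bijective} give a small affine open $U$ with $\Sigma\subset U\subset V$ and $\pi_0(U(\R))\cong\sA(U)$. Now apply Lemma \ref{small}(b) and Proposition \ref{reduction}.
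\end{proof}

\section{Counterexamples}\label{negsection}

We prove Theorem \ref{negative}. The sections are constructed for the topological groups, and they induce sections for the \'etale groups. The first argument uses the familiar centrality of the meridian of a general ample divisor; compare \cite{Nori}.

\begin{proof}[Proof of Theorem \ref{negative}(a)]
As above, we may assume that $\Sigma$ is a non-empty set of closed points and that $V$ is small. Since $X$ is smooth, $V(\R)\neq\emptyset$. In the notation of \ref{families}, choose two disjoint closed balls in one component of $V(\R)$. Let $t_1$ be a smooth function on $M$ which is negative in their interiors, vanishes transversally on their boundaries, and is positive elsewhere. Let $t_2=1$.

Apply Lemma \ref{algebraic}, and put $V'=V-P_1$ and $P=P_2\cap V'$. Since $V'$ is smooth of dimension at least $2$, a general hyperplane section of $V'(\C)$ surjects on fundamental groups \cite[Theorem 1.1]{FL}. We choose $P_2$ so that $\pi_1(P(\C))\to\pi_1(V'(\C))$ is surjective. Let $U=V'-P$, and let $\pi$ and $\Pi$ be the groups of $U$.

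The images under $\theta$ of the two open balls are distinct components of $U(\R)$. They have the same sign character, because $\rH^1(U)$ is spanned by $\rH^1(V)$, $g_1'$, and $g_2'$. By Lemma \ref{small}(b) and Proposition \ref{reduction}, they have the same image in $\sS^2(U)$. So injectivity fails.

Let $T\subset\pi$ be the image of the fundamental group of a punctured tubular neighborhood of $P(\C)$, and let $\mu\in T$ be the meridian. The normal bundle is oriented, so $\mu$ is central in $T$. The group $T$ surjects onto $\pi_1(V'(\C))$, and the kernel of $\pi\to\pi_1(V'(\C))$ is normally generated by $\mu$. Hence $T$ surjects onto $\pi/[\pi]_2$, and therefore onto each nilpotent group $\pi/[\pi]_n$. So $\mu$ is central in $\pi/[\pi]_n$.

Let $s\in\Pi$ be the involution of a real point of $U$. Complex conjugation reverses the normal orientation of the connected hypersurface $P(\C)$, so $s\mu s^{-1}$ is conjugate in $\pi$ to $\mu^{-1}$. It follows that $\mu s$ is an involution in $\Pi/[\pi]_n$ for every $n$. The function $g_2'$ has odd order along $P$ and is positive on $U(\R)$. Thus $\phi_{\mu s}(g'_2)=-1$, and $\mu s$ does not come from a real point. So surjectivity fails.
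\end{proof}

\epoint{Remark} Both hypotheses in Theorem \ref{negative}(a) are needed. In dimension $1$ all affine opens satisfy the conjecture. If $\dim X\geq2$ and $X(\R)=\emptyset$, then Proposition \ref{surjective} gives an open $U$ with $\sA(U)=\emptyset$, and all its non-empty open subsets satisfy the conjecture. So a smooth variety $X$ satisfies the conjecture on all sufficiently small non-empty affine opens if and only if $\dim X\leq1$ or $X(\R)=\emptyset$.

\begin{proof}[Proof of Theorem \ref{negative}(b)]
Let $f$ be a rational function on the conic $Q$ whose divisor is the difference of two distinct closed points. The smooth projective curve $C$ given by $y^3=f$ has genus $2$, and the group scheme $\mu_3$ acts on it with quotient $Q$. Let $B$ be a smooth projective curve of genus at least $2$ with a real point. The group $\Pic^0B$ contains a real torus of positive dimension. An element of order $3$ gives a geometrically connected $\mu_3$-torsor $B'\to B$. Put
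$$X=(C\times B')/\mu_3.$$
The action is free, so $X$ is a smooth projective surface and $X(\C)$ is a $\rK(\pi,1)$. It has no real points, since it maps to $Q$.

The projection $X(\C)\to B(\C)$ is a fiber bundle with fiber $C(\C)$. Let $\pi_B$ and $\Pi_B$ be the groups of $B$. The kernel $N$ of the surjection $\Pi/[\pi]_n\to\Pi_B/[\pi_B]_n$ is the image of $\pi_1(C(\C))$. Some element of $\pi$ acts on $\rH_1(C(\C),\Z)$ as a generator $\zeta$ of $\mu_3(\C)$. We have $1+\zeta+\zeta^2=0$ on this group, because $Q$ has genus $0$. On its quotient $N^{\ab}$ we also have $(\zeta-1)^n=0$, by nilpotence. Since $\zeta-1$ divides $3$ in $\Z[\zeta]$, the group $N^{\ab}$ is killed by $3^n$. The finitely generated nilpotent group $N$ is therefore a finite $3$-group.

A real point of $B$ gives a section of $\Pi_B/[\pi_B]_n\to G_{\R}$. If $s\in\Pi/[\pi]_n$ is any lift of this involution, then $s^{|N|}$ is an involution lifting it. So \eqref{hesn} splits.
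\end{proof}

\appendix
\section{Bertini's theorem for sections of a vector bundle}

We prove the form of Bertini's theorem used in Lemma \ref{kill}. The argument is the standard one with a fiber square; see \cite{Jouanolou}.

\tpoint{Lemma}\label{bertini}{\em Let $U$ be a smooth variety over $\R$ of dimension $d\geq2$, let $W$ be a vector bundle on $U$, and let $Z$ be a prime divisor in its total space. Let $\mathcal{W}\subset\Gamma(U,W)$ be a finite-dimensional subspace such that $\mathcal{W}_{\C}\to W_u\oplus W_{u'}$ is surjective for all distinct $u,u'\in U(\C)$. Then for all real $w$ in a dense Zariski open subset of $\mathcal{W}$, the scheme $w^{-1}(Z)$ is a prime divisor of $U$ or is empty.}

\begin{proof}
View $\mathcal{W}$ as an affine space. Evaluation $U\times\mathcal{W}\to W$ is a surjection of vector bundles over $U$, so it is smooth with affine spaces as fibers. The preimage of $Z$ is thus a reduced divisor, whose fiber over $w\in\mathcal{W}$ is $w^{-1}(Z)$. In characteristic $0$ its generic fiber is geometrically reduced. So the general fiber is reduced, and has pure dimension $d-1$ or is empty.

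Let $Z'$ be an irreducible component of $Z_{\C}$, with irreducible preimage $I\subset U_{\C}\times\mathcal{W}_{\C}$. Suppose that $I$ dominates $\mathcal{W}_{\C}$, and let $F$ be its generic fiber. The open part $u\neq u'$ of $I\times_{\mathcal{W}_{\C}}I$ is a bundle of affine spaces over an open subset of $Z'\times Z'$, so it is irreducible. Hence the complement of the diagonal in $F\times F$ is irreducible. This complement is dense, since $F\times F$ has pure dimension $2d-2>d-1$. So $F\times F$ is irreducible, and $F$ is geometrically irreducible.

These properties of generic fibers spread out to a dense open set \cite[9.7.7]{EGA}. Thus for general $w$, each $w^{-1}(Z')$ is irreducible or empty. Complex conjugation permutes the components $Z'$ transitively. So for general real $w$, the reduced scheme $w^{-1}(Z)$ is irreducible over $\R$ or empty.
\end{proof}

}

\end{document}
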